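\documentclass{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\GR}{\operatorname{GR}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{The optimal square-root bound for the real subrank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
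We determine asymptotically how small the subrank of a real order-three tensor can be when its complex subrank is $m$: the minimum is $(\sqrt5+o(1))\sqrt m$. The constant was previously known to lie between $1$ and $\sqrt{20}$. The lower bound comes from a universality theorem: a real $n_1\times n_2\times n_3$ tensor that is concise in a robust sense restricts to every real tensor of side $(1-o(1))\sqrt{n_1+n_2+n_3}$, which is all that a parameter count allows. It also follows that real tensors of geometric rank $n$ have subrank at least $(\sqrt3-o(1))\sqrt n$, and this constant is optimal as well.
\end{abstract}

\maketitle

\section{Introduction}

Strassen's subrank \cite{Strassen} counts the independent scalar multiplications that a bilinear map can carry out. In contrast to the rank of a matrix, it depends on the field in which one computes. This paper is about the following question:
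\begin{quote}
{\em If a real bilinear map can carry out $m$ independent multiplications over $\CC$, how many is it guaranteed to carry out over $\RR$?}
\end{quote}

We view a real tensor as a trilinear form $T:V_1\times V_2\times V_3\to\RR$, where $V_i=\RR^{n_i}$. For matrices $X,Y,Z$ with columns $x_i\in V_1$, $y_j\in V_2$, $z_k\in V_3$, the tensor
\[
T(X,Y,Z):=\big(T(x_i,y_j,z_k)\big)_{i,j,k}
\]
is called a \emph{restriction} of $T$.

\begin{definition}
The \emph{subrank} $Q(T)$ is the largest $r$ such that $T$ restricts to the unit tensor $I_r=\sum_{j=1}^r e_j\otimes e_j\otimes e_j$. Allowing complex matrices $X,Y,Z$ gives the \emph{complex subrank} $Q_\CC(T)$.
\end{definition}

Biaggi-Draisma-Eggleston \cite{BDE} proved that $Q(T)\geq\lfloor\sqrt{Q_\CC(T)}\rfloor$. They also describe a construction, communicated to them by Zuiddam, of tensors with $Q_\CC(T)=m$ and $Q(T)\leq\sqrt{20m}$. Chen-Ye \cite{CY} extended the square-root bound to all fields, with a smaller constant. In Section~\ref{sec:bound} we improve both the lower and the upper bound, to the point where they agree asymptotically.

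\begin{thm}[Theorems~\ref{thm:lower} and~\ref{thm:upper} below]\label{thm:main}
Let $\delta>0$ and let $m$ be sufficiently large.
\begin{enumerate}
\item Every real order-three tensor with $Q_\CC(T)\geq m$ satisfies $Q(T)\geq(1-\delta)\sqrt{5m}$.
\item There is a real $2m\times2m\times m$ tensor with $Q_\CC(T)=m$ and $Q(T)\leq\sqrt{5m}$.
\end{enumerate}
\end{thm}

The result is asymptotic: we do not determine the second-order term, nor the minimum for small $m$.

\bigskip

The proof in \cite{BDE} fixes general $Y,Z$ and solves the linear equations $T(X,Y,Z)=I_r$ for $X$. To reach the constant $\sqrt5$, we solve for all three matrices at once. This is a real cubic system with nearly as many equations as unknowns, and its coefficients need not be generic. We show that it is solvable under the following condition on $T$.

Let $D(T)$ be the sum of the ranks of the three flattenings of $T$. For a triple $U$ of subspaces $U_i\subseteq V_i$, write $T|_U$ for the form on $U_1\times U_2\times U_3$, and put $\codim U:=\sum_i\codim U_i$.

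\begin{definition}
Let $L\geq1$. The tensor $T$ is \emph{$L$-concise} if $D(T|_U)\geq n_1+n_2+n_3-L\codim U$ for all $U$.
\end{definition}

\begin{thm}\label{thm:universal}
For all $L\geq1$ and $\delta>0$ there is an $N_0$ with the following property. Every $L$-concise real tensor with $N:=n_1+n_2+n_3\geq N_0$ restricts to every tensor in $(\RR^s)^{\otimes3}$, for all $s\leq(1-\delta)\sqrt N$.
\end{thm}

Counting parameters shows that $s\leq\sqrt N$ is necessary. For \emph{general} tensors over an algebraically closed field, the subrank was determined by Derksen-Makam-Zuiddam \cite{DMZ} and Pielasa-\v{S}afr\'anek-Shatsila \cite{PSS}; in the format $n\times n\times n$ it is $\lfloor\sqrt{3n-2}\rfloor$. For the unit tensor, which is $3$-concise, Theorem~\ref{thm:universal} says that the maximal rank of real $s\times s\times s$ tensors is $(\frac13+o(1))s^2$. That case is due to Buczy\'nski-Micha{\l}ek \cite{BM}, who obtain an explicit error term.

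A second application concerns the geometric rank $\GR(T)$ of Kopparty-Moshkovitz-Zuiddam \cite{KMZ}. Over infinite fields, it is shown in \cite{CY} that $\GR(T)\leq2Q(T)^2+3Q(T)$. Over $\RR$, we replace the leading coefficient $2$ by the optimal value $\frac13$.

\begin{cor}\label{cor:GR}
Every real order-three tensor of geometric rank $n$ has subrank at least $(1-o(1))\sqrt{3n}$ as $n\to\infty$, and the constant is optimal. In particular, all typical subranks of real $n\times n\times n$ tensors, that is, all values of $Q$ attained on nonempty open sets, are $(1-o(1))\sqrt{3n}$.
\end{cor}

\bigskip

The last three sections prove Theorem~\ref{thm:universal}. The restriction map $(X,Y,Z)\mapsto T(X,Y,Z)$ is homogeneous, so it is onto once its image contains a neighborhood of $0$. This holds if it has a zero with surjective derivative; compare the regular decompositions of zero in \cite{BM}. In Section~\ref{sec:scaling} we choose bases in which the flattenings of $T$ are well conditioned. In Section~\ref{sec:walk} we find an approximate zero by a random walk along the kernel of the derivative. The idea of such a walk comes from the work of Montanari-Subag \cite{MS} on random polynomial systems. Our tensor is not random, and we analyze the walk with the graph combinatorics of tensor models \cite{BGRR,BGR}. In Section~\ref{sec:newton} we pass to exact solutions by a Newton iteration of Nash-Moser type, which gives up a few slices in each step.

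\section{Real and complex subrank}\label{sec:bound}

In this section we prove Theorem~\ref{thm:main} and Corollary~\ref{cor:GR}, assuming Theorem~\ref{thm:universal}.

\subsection{The lower bound}

The number $5$ enters through the following lemma. It says that a tensor whose real subrank is much smaller than its complex subrank $m$ needs total dimension at least about $5m$.

\begin{lem}\label{lem:five}
Every real tensor satisfies $5\,Q_\CC(T)\leq D(T)+12\,Q(T)$.
\end{lem}

\begin{proof}
Dividing out the kernels of the flattenings changes none of these numbers, so assume $D(T)=n_1+n_2+n_3$. Put $m:=Q_\CC(T)$. There are $m$-dimensional subspaces $U_i\subseteq\CC^{n_i}$ with coordinates in which $T$ becomes $\sum_lx_ly_lz_l$. The complex span of $R_i:=U_i\cap\RR^{n_i}$ is $U_i\cap\overline{U_i}$, which has dimension at least $2m-n_i$. Hence there is a set $J_i\subseteq[m]$ of at least $2m-n_i$ coordinates that are $\CC$-linearly independent on $R_i$. Since $\sum_i|J_i|-\sum_{i<j}|J_i\cap J_j|\leq m$, we may assume that $J:=J_1\cap J_2$ has at least $(5m-D(T))/3$ elements.

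The real and imaginary parts of the coordinates in $J$ span a subspace of $R_1^*$ of dimension at least $|J|$. Let $J'\subseteq J$ be a minimal subset giving the same span. Then $|J'|\geq|J|/2$. By minimality, for each $l\in J'$ there is a $u_l\in R_1$ whose only nonzero coordinate in $J'$ is the $l$-th. The same argument for $R_2$ and $J'$ gives $J''\subseteq J'$ with $|J''|\geq|J|/4$ and corresponding vectors $v_l\in R_2$.

For $l\in J''$, let $w_l$ be the multiple of the $l$-th basis vector of $U_3$ with $T(u_l,v_l,w_l)=1$. Then $(T(u_i,v_j,w_l))_{i,j,l\in J''}$ is a unit tensor. As $T$, $u_i$ and $v_j$ are real, we may replace each $w_l$ by its real part. So $Q(T)\geq|J''|\geq(5m-D(T))/12$.
\end{proof}

\begin{lem}\label{lem:core}
For every $T$ and $L\geq1$ there is a triple $U$ with $\codim U\leq D(T)/L$ such that $T|_U$, modulo the kernels of its flattenings, is $L$-concise.
\end{lem}

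\begin{proof}
Choose $U$ minimizing $D(T|_U)+L\codim U$. Comparison with $(V_1,V_2,V_3)$ bounds $\codim U$. Comparison with the triples inside $U$ that contain the kernels gives $L$-conciseness.
\end{proof}

\begin{thm}\label{thm:lower}
Let $\delta>0$ and let $m$ be sufficiently large. If $Q_\CC(T)\geq m$, then $Q(T)\geq(1-\delta)\sqrt{5m}$.
\end{thm}

\begin{proof}
We may assume that $Q(T)\leq\sqrt{5m}$. We may also assume that all $n_i\leq2m$, by restricting to the real and imaginary parts of the vectors that give $I_m$. Let $T'$ be the $L$-concise tensor from Lemma~\ref{lem:core}. Passing to a hyperplane in one factor lowers $Q_\CC$ by at most one, because a hyperplane in $\CC^k$ projects isomorphically onto some $k-1$ coordinates. Hence $Q_\CC(T')\geq m-6m/L$, and Lemma~\ref{lem:five} gives
\[
D(T')\geq5m(1-6/L)-12\sqrt{5m}.
\]
Now fix $L$ large in terms of $\delta$, and apply Theorem~\ref{thm:universal} to $T'$ with $\delta/2$ in place of $\delta$.
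\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:GR}]
By definition, $\GR(T)$ is the codimension of the complex variety $\{(x,y)\mid T(x,y,\cdot)=0\}$. It is invariant under permuting the three factors \cite{KMZ}. Therefore it is at most each flattening rank, and it drops by at most one on passing to a hyperplane in one factor.

Let $\GR(T)=n$. Choose $z_1,\ldots,z_n\in V_3$ successively, such that $T(x,y,z_j)$ vanishes identically on no component of the variety cut out by the earlier forms. This is possible because those components have codimension $j-1<n$. Restricting to the span of the $z_j$ preserves the geometric rank. After doing this in each factor, we may assume that all $n_i=n$. The tensor $T'$ from Lemma~\ref{lem:core} then has $D(T')\geq3\GR(T')\geq3n(1-3/L)$, and Theorem~\ref{thm:universal} gives the lower bound.

A general $n\times n\times n$ tensor has geometric rank $n$ \cite{KMZ} and complex subrank at most $\sqrt{3n-2}$ \cite{DMZ}. This gives the remaining claims.
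\end{proof}

\subsection{The upper bound}

We use Zuiddam's family from \cite[Section~2]{BDE}, with a finer dimension count. For a complex trilinear form $S$ on $\CC^m\times\CC^m\times\CC^m$, define a real trilinear form on $\CC^m\times\CC^m\times\RR^m$ by
\[
T_S(x,y,z):=\Re\Big(\sum_{l=1}^mx_ly_lz_l+S(x,\overline y,z)\Big).
\]
On the complexification, $x,\overline x,y,\overline y$ are independent coordinates. Setting $\overline x=\overline y=0$ shows that $Q_\CC(T_S)=m$.

\begin{thm}\label{thm:upper}
For sufficiently large $m$ and general $S$ we have $Q(T_S)\leq\sqrt{5m}$.
\end{thm}

\begin{proof}
Put $r:=\lfloor\sqrt{5m}\rfloor+1$, so that $5m<r^2$ and $m=(0.2-o(1))r^2$. Let $\cZ_{a,b}$ be the semialgebraic set of triples $(X,Y,Z)$ such that $T_S(X,Y,Z)=I_r$ for some $S$, and such that $X,Y\in\CC^{m\times r}$ have complex ranks $r-a$ and $r-b$. The columns of each matrix are independent over $\RR$, so $0\leq a,b\leq r/2$.

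Fix such a triple, and let $P,P'\subseteq\CC^r$ be the row spaces of $X,Y$. Then $P+\overline P=\CC^r$, so $\dim(P\cap\overline P)=r-2a$; likewise $\dim(P'\cap\overline{P'})=r-2b$. The image of the real linear map $S\mapsto\Re S(X,\overline Y,Z)$ has complexification $(P\otimes\overline{P'}+\overline P\otimes P')\otimes\CC^r$. Its dimension is
\[
\big(2(r-a)(r-b)-(r-2a)(r-2b)\big)r=r^3-2abr.
\]
This is the real codimension of the set of $S$ belonging to the triple. So it suffices to prove that
\begin{equation}\label{eq:count}
\dim_\RR\cZ_{a,b}<r^3-2abr.
\end{equation}
The rank conditions alone give $\dim_\RR\cZ_{a,b}\leq5mr-2(a+b)(m-r)$. This proves \eqref{eq:count} if $abr\leq(a+b)(m-r)$. Otherwise, the inequality $a+b\geq2\sqrt{ab}$ yields $ab\geq(0.16-o(1))r^2$, and we assume this from now on.

There are $G_1,G_2\in\mathrm{GL}_r(\RR)$ with $XG_1=(X_0,\ii X_0,X_1)$ and $YG_2=(Y_0,\ii Y_0,Y_1)$, where $X_0$ has $a$ columns and $Y_0$ has $b$ columns. Fix $G_1,G_2$, which accounts for $2r^2$ parameters. The tuple $(X_0,X_1,Y_0,Y_1,Z)$ lies in a real space of dimension $5mr-2m(a+b)$. By the identity
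\[
2\sum_lx_ly_lz_l=T_S(x,y,z)-T_S(\ii x,\ii y,z)-\ii\,T_S(\ii x,y,z)-\ii\,T_S(x,\ii y,z),
\]
the matrices $G_1,G_2$ prescribe the value of $\sum_lz_l\,u_l\otimes v_l$ for every column $z$ of $Z$. Here $u_l\in\CC^a$ and $v_l\in\CC^b$ are the rows of $X_0$ and $Y_0$.

Consider the tuples for which the $u_l\otimes v_l$ span a complex space of dimension $t$. Given $X_0,Y_0$, the matrix $Z$ satisfies at least $tr$ independent real affine equations. Given $t$ pairs $(u_l,v_l)$ that span this space, each of the other $m-t$ pairs satisfies $ab-t$ independent bilinear equations. These have $ab-t$ distinct leading monomials after row reduction, and each variable divides at most $r/2$ of them. By passing to the initial ideal, we see that they impose complex codimension at least $2(ab-t)/r$. So the tuples under consideration have real codimension at least
\[
tr+4(m-t)(ab-t)/r.
\]
This is at least $0.11r^3$ for large $m$. Indeed, that is clear if $\theta:=t/r^2\geq0.15$. Otherwise it follows from
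\[
\theta+4(0.2-\theta)(0.16-\theta)=4(\theta-0.055)^2+0.1159.
\]
Hence $\dim_\RR\cZ_{a,b}\leq5mr-2m(a+b)-0.11r^3+2r^2$. Finally, $2abr-2m(a+b)$ is affine in each of $a,b$, so checking the corners of $[0,r/2]^2$ shows that it is at most $(0.1+o(1))r^3$. This proves \eqref{eq:count}.
\end{proof}

\section{Balancing the flattenings}\label{sec:scaling}

From now on $N=n_1+n_2+n_3$. We write $\|\cdot\|$ for the Euclidean norm of vectors, matrices and tensors, $\|\cdot\|_\op$ for the operator norm, and $\|\cdot\|_1$ for the sum of the singular values. For matrices $B_i$ on $V_i$, put
\[
\nu(B_1,B_2,B_3):=\langle T,(B_1\otimes B_2\otimes B_3)T\rangle.
\]
For a triple $C=(C_1,C_2,C_3)$ of positive semidefinite matrices, define the positive semidefinite matrix $\rho_1(C)$ by $\tr(B\rho_1(C))=\nu(B,C_2,C_3)$ for all $B$. Define $\rho_2(C)$ and $\rho_3(C)$ likewise. Both $\nu(C)$ and $\rho_i(C)$ are monotone in $C$ for the semidefinite order $\preceq$. The matrix $\rho_i(\id)$ is the Gram matrix of the $i$-th flattening.

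The next result is in the spirit of the Kempf-Ness theorem \cite{KN}; see \cite{SDW} for a related link between supports and flattenings of complex tensors. We give a direct proof over $\RR$.

\begin{prop}\label{prop:scaling}
Let $T$ be $L$-concise and put $K:=4L+1$. After a change of bases in the $V_i$, we have $\id\preceq\rho_i(\id)\preceq K\id$ for $i=1,2,3$.
\end{prop}

\begin{proof}
On triples of positive definite matrices, consider the function
\[
F(C):=\nu(C)+\sum_{i=1}^3\big((K-1)\log\det(\id+C_i)-K\log\det C_i\big).
\]
At a critical point,
\[
C_i^{1/2}\rho_i(C)C_i^{1/2}=K\id-(K-1)C_i(\id+C_i)^{-1}.
\]
The right side has its eigenvalues in $[1,K]$, so the $C_i^{1/2}$ give the desired change of bases. It remains to show that $F$ attains a minimum.

Suppose that $F$ is bounded above on a sequence of triples that leaves every compact set. After passing to a subsequence, we can choose orthonormal eigenbases that converge. Let $\Omega$ be the support of $T$ in the limit bases. For a member $C$ of the sequence, write its $N$ eigenvalues as $e^{h_a}$, and put $\mu:=\max_{(a,b,c)\in\Omega}(h_a+h_b+h_c)$. Far enough along the sequence, $\nu(C)\geq\kappa e^\mu$ for a fixed $\kappa>0$.

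Write $h^\pm:=\max(\pm h,0)$. For $t>0$, let $U$ be spanned by the limit basis vectors with $h_a\geq-t$. A basis vector with $h_a>2t+\mu^+$ occurs in no triple of $\Omega$ that survives in $U$, so it lies in the kernel of a flattening of $T|_U$. By $L$-conciseness,
\[
\#\{a\mid h_a>2t+\mu^+\}\leq L\,\#\{a\mid h_a<-t\}.
\]
Integrating over $t$ gives $\sum_ah_a^+\leq2L\sum_ah_a^-+N\mu^+$. Therefore
\[
F(C)\geq\kappa e^\mu+K\sum_ah_a^--\sum_ah_a^+\geq\kappa e^\mu-2N\mu^++\sum_a|h_a|.
\]
The right side tends to infinity, a contradiction. So the sublevel sets of $F$ are compact.
\end{proof}

\section{Approximate zeros of the restriction map}\label{sec:walk}

Fix an integer $r$. A \emph{triple of width $s$} is an element $W=(W_1,W_2,W_3)$ of $\cW_1\oplus\cW_2\oplus\cW_3$, where $\cW_i:=V_i\otimes\RR^s$ is the space of $n_i\times s$ matrices. Put
\[
\Phi(W):=\tfrac1r\,T(W_1,W_2,W_3)\in\cW_0:=(\RR^s)^{\otimes3},
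\]
and let $J(W)$ be the derivative of $\Phi$ at $W$. In this section the width is $s=r$, and we prove the following.

\begin{prop}\label{prop:approx}
Fix $K\geq1$, $\beta_0\in(1,2)$ and $\eta>0$, and put $\sigma:=(\sqrt{\beta_0}-1)/2$. Let $r$ be sufficiently large. Assume that $\beta:=N/r^2\in[\beta_0,2]$ and that $\id\preceq\rho_i(\id)\preceq K\id$ for all $i$. Then, after a change of bases in the $V_i$, the flattenings of $T$ have operator norm at most $1$, and there is a triple $W$ of width $r$ such that
\[
\|W\|\leq10r^{3/2},\qquad\|\Phi(W)\|\leq\eta r^{3/2},
\]
and at most $\eta r^3$ eigenvalues of $J(W)J(W)^\top$ are smaller than $\sigma^2$.
\end{prop}

We keep these hypotheses throughout the section. Constants in $O(\cdot)$ may depend on the fixed parameters and on the sizes of the graphs below, but not on $r$ or $T$. Error terms for matrices refer to the operator norm.

\subsection{Expectations of networks}

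A \emph{network} is a finite connected multigraph with edges colored $0,1,2,3$ and with two kinds of nodes.
\begin{itemize}
\item A \emph{vertex} lies on one edge of each color. It stands for the form $\langle\Lambda,\Phi(W_1,W_2,W_3)\rangle$ on $\cW_0\times\cW_1\times\cW_2\times\cW_3$. We require at least one vertex.
\item A \emph{leaf} lies on a single edge, of some color $i\neq0$. It stands for one of the independent standard Gaussian vectors $g_i^0,g_i^1,\ldots\in\cW_i$. Several leaves may stand for the same vector.
\end{itemize}
An edge of color $i\neq0$ may carry deterministic matrices on $V_i$. Contracting along all edges gives a random number, the \emph{value} of the network.

Remove two distinct vertices $u,u'$, and leave their edges dangling. We call $u'$ a \emph{partner} of $u$ if no component of what remains has dangling ends of two different colors. The remainder then consists of four \emph{pieces}, one for each color, and we have:
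\begin{equation}\label{eq:cycle}
\parbox{0.82\textwidth}{every cycle through $u$ passes through $u'$, and each of its two arcs from $u$ to $u'$ starts and ends with the same color.}
\end{equation}
The piece of color $i$ has two dangling ends, so it defines a random operator on $\cW_i$. Everything is equivariant under the three orthogonal groups acting on the three copies of $\RR^r$. Hence the expectation of this operator is a scalar $\Sigma_0$ if $i=0$, and has the form $\Sigma_i\otimes\id_r$, with $\Sigma_i$ a matrix on $V_i$, if $i\neq0$.

The following lemma is a form of the dominance of melonic graphs in tensor models \cite{BGRR,BGR}. We include the argument, since our graphs need not be bipartite.

\begin{lem}\label{lem:graph}
Let $\Gamma$ be a network with $2v$ vertices and no leaves. Let $f$ be the number of its two-colored cycles that use color $0$, and let $c$ be the number of components left after deleting color $0$. Then
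\[
e(\Gamma):=f+2c-2v\leq3.
\]
If equality holds, then every vertex has exactly one partner.
\end{lem}

\begin{proof}
Let $f'$ count the two-colored cycles that avoid color $0$. Up to reversal there are three cyclic orders of the colors. For each of them, gluing a disc to every cycle in two consecutive colors gives a closed connected surface, called a jacket. Each two-colored cycle is used in two jackets. So the Euler genera $2-\chi$ of the three jackets add up to $6+6v-2f-2f'$.

View a jacket as a ribbon graph and delete the edges of color $0$. The result has $c$ components and $f'$ boundary circles, so its total Euler genus is $g:=2c+v-f'\geq0$. Deleting edges does not increase the total Euler genus. Thus
\[
3g\leq6+6v-2f-2f'=2(3-e(\Gamma))+2g,
\]
which proves the inequality.

If $e(\Gamma)=3$, then $g=0$ and all jackets are spheres. Their faces have even length, so $\Gamma$ is bipartite. By \cite[Section~III]{BGRR}, a bipartite $\Gamma$ whose jackets are all spheres arises from the graph with two vertices by repeating one operation: insert into an edge two new vertices, joined to each other by the other three colors. The two new vertices are partners, and old partners remain partners. So every vertex $u$ has a partner $u'$. Any further vertex $u''$ lies in one of the pieces defined by $u,u'$, say that of color $i$. A two-colored cycle through $u$ that avoids color $i$ misses $u''$, so $u''$ is not a partner of $u$ by \eqref{eq:cycle}.
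\end{proof}

\begin{lem}\label{lem:partner}
Let $u$ be a vertex of a network $\cN$. Assume that the matrices on the edges have bounded operator norm, apart from one arbitrary matrix $B$. Then the expected value of $\cN$ is
\[
r\sum_{u'}\Sigma_0\,\nu(\Sigma_1,\Sigma_2,\Sigma_3)+O(\|B\|_1),
\]
where $u'$ runs over the partners of $u$. If all matrices are bounded, the error is $O(r^2)$.
\end{lem}

\begin{proof}
By Wick's formula, the expectation is the sum of the values of the networks $\Gamma$ obtained by joining equal leaves in pairs. The value of $\Gamma$ is $r^{f-2v}$ times a product of $c$ complete contractions of copies of $T$, one for each component in the colors $1,2,3$.

Such a component has no cut vertex, since any two edges at a vertex lie on a common two-colored cycle. By the $st$-numbering theorem \cite{LEC}, given any edge, we can order the vertices so that the ends of this edge come first and last, and every other vertex has both an earlier and a later neighbor. Cut the edge and contract in this order. This writes the cut component as a product of bounded matrices and of flattenings of $T$ or their transposes, all tensored with identities. So it is an operator of norm $O(1)$ on some $V_i$. The component therefore contributes $O(n_i)=O(r^2)$ if it does not contain $B$. If it does, cutting at $B$ gives $O(\|B\|_1)$.

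Hence $\Gamma$ has value $O(r^{e(\Gamma)-2}\|B\|_1)$, which is $O(\|B\|_1)$ unless $e(\Gamma)=3$.

The term of $u'$ in the lemma is the sum over the pairings that join leaves only within the same piece; the factor $r$ is $r^{-2}\dim\cW_0$. These are exactly the pairings for which $u'$ is a partner of $u$ in $\Gamma$. Moreover, a partner in $\Gamma$ is a partner in $\cN$. By Lemma~\ref{lem:graph}, each $\Gamma$ with $e(\Gamma)=3$ is therefore counted exactly once. For the last statement, take $B=\id$.
\end{proof}

\subsection{The spectrum of the derivative}

A random triple $W$ is a \emph{tree polynomial} if each $W_i$ is a linear combination of networks that are trees with one dangling edge of color $i$. We require that the number and sizes of the trees, their coefficients, and the operator norms of their matrices are $O(1)$. We say that $W$ has \emph{covariance} $C$ if
\[
\EE[W_i\otimes W_i]=(C_i+O(1/r))\otimes\id_r\qquad(i=1,2,3)
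\]
as operators on $\cW_i$.

Let $\mu$ be the Marchenko-Pastur law with ratio $\beta$ \cite{MP}. Its moments are given by $m_0=1$ and
\begin{equation}\label{eq:MP}
m_k=\sum_{j=0}^{k-1}b_jm_{k-1-j},\qquad\text{where $b_0:=1$ and $b_j:=\beta m_j$ for $j\geq1$.}
\end{equation}
It has an atom of mass $1-1/\beta$ at $0$. The remaining mass lies in $[(\sqrt\beta-1)^2,(\sqrt\beta+1)^2]\subseteq[4\sigma^2,6]$. So the $b_j$ are the moments of a probability measure on $[4\sigma^2,6]$.

\begin{lem}\label{lem:spectrum}
Let $W$ be a tree polynomial with covariance $C$, where $\id\preceq C_i=O(1)$. Put $A_i:=\rho_i(C)^{-1/2}$, let $A$ act on $\cW_i$ by $A_i\otimes\id_r$, and put $G:=J(W)A$. Then for each fixed $k$,
\[
\EE(G^\top G)^k=m_k\id+O(1/r),\qquad\EE(GG^\top)^k=b_k\id+O(1/r).
\]
\end{lem}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. By equivariance, $\EE(GG^\top)^k$ is a scalar. So for $k\geq1$ the second claim follows from the first by taking traces. Also by equivariance, $\EE(G^\top G)^k$ is block diagonal, and its blocks act only on the factors $V_i$. By symmetry and by the duality of $\|\cdot\|_1$ and $\|\cdot\|_\op$, it suffices to show that
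\begin{equation}\label{eq:trace}
\EE\tr\big(B\,[(G^\top G)^k]_{11}\big)=r\,m_k\tr B+O(\|B\|_1)
\end{equation}
for each matrix $B$ on $V_1$, where the subscript denotes the block on $\cW_1$.

Write $G=(G_1,G_2,G_3)$, and note that $A_i\preceq\id$. The trace expands into networks that consist of a cycle with $2k$ vertices and two trees attached to each of these vertices. Let $u$ be the vertex of the leftmost factor $G_1^\top$. By \eqref{eq:cycle}, its partners are exactly the cycle vertices that come from a factor $G_1$. They correspond to the factorizations
\[
B\,G_1^\top(GG^\top)^jG_1\,[(G^\top G)^{k-1-j}]_{11},\qquad0\leq j<k.
\]
For such a partner, the pieces of colors $2$ and $3$ add up to $W_2\otimes W_2$ and $W_3\otimes W_3$, and those of color $0$ add up to $(GG^\top)^j$. We have $|\nu(B_1,B_2,B_3)|\leq K\|B_1\|_1\|B_2\|_\op\|B_3\|_\op$. So by Lemma~\ref{lem:partner} and the induction hypothesis, the left side of \eqref{eq:trace} equals
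\[
r\sum_{j=0}^{k-1}b_jm_{k-1-j}\,\nu(A_1BA_1,C_2,C_3)+O(\|B\|_1).
\]
Since $\nu(A_1BA_1,C_2,C_3)=\tr B$, the claim follows from \eqref{eq:MP}.
\end{proof}

\subsection{A random walk along the kernel}

We now let $W$ grow by small random steps that lie nearly in the kernel of the derivative. The size of $\Phi(W)$ stays under control, so it becomes small after rescaling.

\begin{proof}[Proof of Proposition~\ref{prop:approx}]
Fix an integer $\tau\geq\max(K+2,\,20(K+3)/\eta^2)$, and put $h:=1/\tau$. Choose a polynomial $p$ with
\[
\int p^2\,d\mu=1,\qquad\int xp(x)^2\,d\mu\leq h.
\]
A suitable multiple of $(1-x/6)^d$ with $d$ large works, and its degree and coefficients are bounded uniformly in $\beta\in[\beta_0,2]$.

Put $W^0:=g^0=(g_1^0,g_2^0,g_3^0)$ and $C_i^0:=\id$. Given $W^t$ and $C^t$, define $A^t$ and $G^t$ as in Lemma~\ref{lem:spectrum}, and for $t<\tau^2$ put
\[
\xi^t:=A^t\,p\big((G^t)^\top G^t\big)\,g^{t+1},\qquad W^{t+1}:=W^t+\sqrt h\,\xi^t,\qquad C_i^{t+1}:=C_i^t+h(A_i^t)^2.
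\]
The matrices $C^t$ and $A^t$ are deterministic, and $W^t$ and $\xi^t$ are tree polynomials. Suppose that $W^t$ has covariance $C^t$. Since $g^{t+1}$ is independent of $W^t$, Lemma~\ref{lem:spectrum} shows that $\xi^t$ has covariance $(A^t)^2$ and that
\begin{equation}\label{eq:linear}
\EE\|J(W^t)\xi^t\|^2\leq hNr+O(r^2).
\end{equation}
Moreover, $\xi^t$ has mean zero given $W^t$, so $W^{t+1}$ has covariance $C^{t+1}$. By induction, all this holds for every $t$.

Next, expand
\[
\Phi(W^{t+1})=\sum_{\alpha\subseteq\{1,2,3\}}h^{|\alpha|/2}\Phi_\alpha,\qquad\nu(C^{t+1})=\sum_{\alpha\subseteq\{1,2,3\}}h^{|\alpha|}\nu_\alpha.
\]
Here the $i$-th arguments of $\Phi_\alpha$ and $\nu_\alpha$ are $\xi_i^t$ and $(A_i^t)^2$ for $i\in\alpha$, and $W_i^t$ and $C_i^t$ otherwise. We have $\nu_{\{i\}}=n_i$. Since $(A_j^t)^2\preceq\id\preceq C_j^t$, we also have $\nu_\alpha\leq n_i$ whenever $i\in\alpha$. Hence
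\begin{equation}\label{eq:second}
\sum_{|\alpha|\geq2}h^{|\alpha|}\nu_\alpha\leq2h^2N,\qquad\nu(C^{t+1})\leq\nu(C^t)+(h+2h^2)N.
\end{equation}
We claim that for $|\alpha|\geq2$ and every $\alpha'$,
\begin{equation}\label{eq:orth}
\EE\langle\Phi_\alpha,\Phi_{\alpha'}\rangle=
\begin{cases}r\nu_\alpha+O(r^2)&\text{if }\alpha'=\alpha,\\O(r^2)&\text{otherwise.}\end{cases}
\end{equation}
To see this, expand the inner product into trees, and let $u$ and $u^*$ be the outermost vertices of $\Phi_\alpha$ and $\Phi_{\alpha'}$. Every tree of $\xi_i^t$ has exactly one leaf from $g^{t+1}$. The path from the dangling edge to this leaf uses color $0$ at each of its vertices. Average first over $g^{t+1}$, which joins these paths in pairs.

If two paths starting at $u$ are joined, we get a cycle through $u$ on which every vertex except $u$ uses color $0$. Then $u$ has no partner, by \eqref{eq:cycle}. Otherwise, all paths from $u$ are joined to paths from $u^*$, and $|\alpha'|=|\alpha|$ by parity. Two of the joined paths form a cycle, on which $u^*$ is the only possible partner of $u$. It is a partner exactly when every joined path has the same color at both ends, and this forces $\alpha'=\alpha$. In that case, summed over all trees, the piece of color $i$ has expectation $\EE[\xi_i^t\otimes\xi_i^t]$ for $i\in\alpha$ and $\EE[W_i^t\otimes W_i^t]$ for the other $i\neq0$. The piece of color $0$ is a bare edge. Now Lemma~\ref{lem:partner} gives \eqref{eq:orth}.

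The terms $\Phi_\alpha$ with $|\alpha|=1$ add up to $J(W^t)\xi^t$, which is uncorrelated with $\Phi(W^t)$. So \eqref{eq:linear}, \eqref{eq:second} and \eqref{eq:orth} yield
\[
\EE\|\Phi(W^{t+1})\|^2\leq\EE\|\Phi(W^t)\|^2+3h^2Nr+O(r^2).
\]
Initially, $\nu(C^0)=\|T\|^2\leq KN$ and $\EE\|\Phi(W^0)\|^2=r\nu(C^0)$. Dropping the superscript at time $t=\tau^2$, we obtain
\[
\EE\|\Phi(W)\|^2\leq(K+3)Nr+O(r^2),\qquad\nu(C)\leq(K+\tau+2)N\leq2\tau N.
\]
As $C^t$ increases with $t$, the matrices $(A_i^t)^2$ decrease. This gives $C_i\succeq\tau A_i^2$.

Now change bases by putting $T':=\tau\,T(A_1,A_2,A_3)$ and $W':=\tau^{-1/2}A^{-1}W$. The Gram matrix of the $i$-th flattening of $T'$ is
\[
A_i\,\rho_i(\tau A^2)\,A_i\preceq A_i\,\rho_i(C)\,A_i=\id.
\]
For the maps $\Phi',J'$ belonging to $T'$, we have $\Phi'(W')=\tau^{-1/2}\Phi(W)$ and $J'(W')=G$. Furthermore,
\[
\EE\|W'\|^2=3r\nu(C)/\tau+O(r^2)\leq12r^3+O(r^2),\qquad\EE\|\Phi'(W')\|^2\leq\eta^2r^3/10+O(r^2).
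\]
Let $q$ be a large even power of $(6-x)/(6-\sigma^2)$. Then $q\geq0$ everywhere, $q\geq1$ on $[0,\sigma^2]$, and $q\leq\eta/10$ on $[4\sigma^2,6]$. By Lemma~\ref{lem:spectrum}, the expected number of eigenvalues of $GG^\top$ below $\sigma^2$ is at most $\EE\tr q(GG^\top)\leq\eta r^3/10+O(r^2)$. For large $r$, Markov's inequality shows that $W'$ has all three required properties with positive probability.
\end{proof}

\section{From approximate to exact solutions}\label{sec:newton}

Until the final proof, we assume that $N\leq2r^2$ and that the flattenings of $T$ have operator norm at most $1$. In particular, $\|T\|^2\leq2r^2$. The width $s\leq r$ now varies, while the factor $1/r$ in $\Phi$ stays fixed. The symbol $\lesssim$ hides absolute constants only.

Newton's method does not apply directly, because $J(W)$ may have some small singular values. We get around them by changing the error $\Phi(W)$ on a few random slices, which we discard afterwards.

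\subsection{Random slices}

Let $1/r\leq\eps\leq1$ and $k:=8\lceil\eps r\rceil$. Take each of the numbers $3,4,5,-6,3\ii,4\ii,5\ii,-6\ii$ exactly $k/8$ times, and rescale them by a common complex factor to numbers $\omega_1,\ldots,\omega_k$ with sum $1$. Then
\begin{equation}\label{eq:weights}
|\omega_l|\lesssim1/k,\qquad\sum_l\omega_l^2=\sum_l\omega_l^3=\sum_l\omega_l^2\,\overline{\omega_l}=0.
\end{equation}
For independent standard complex Gaussian vectors $\gamma_1,\ldots,\gamma_k\in\CC^s$, put $H:=\sum_l\omega_l(\id-\gamma_l\gamma_l^*)$. Let $H_1,H_2,H_3$ be independent copies of $H$, and define a real operator on $\cW_0$ by
\[
M:=\Re(H_1\otimes H_2\otimes H_3).
\]

\begin{lem}\label{lem:slices}
Assume $s>2k$.
\begin{enumerate}
\item There are random subspaces $E_i\subseteq\RR^s$ of codimension $2k$ such that $M^\top$ fixes every element of $E_1\otimes E_2\otimes E_3$.
\item We have $\EE\|M\|_\op\lesssim\eps^{-3}$.
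\item For fixed real matrices $P,P'$ of suitable sizes, $\EE\|PMP'\|^2\lesssim(\eps r)^{-3}\|P\|^2\|P'\|^2$.
\end{enumerate}
\end{lem}

\begin{proof}
The matrix $H^\top$ fixes every real vector orthogonal to the real and imaginary parts of the $\gamma_l$. This gives (1). Part (2) follows from independence and the standard estimate $\EE\|(\gamma_1,\ldots,\gamma_k)\|_\op^2\lesssim s+k$. For (3), note that the entries of $H$ are centered and uncorrelated, each with variance $\sum_l|\omega_l|^2\lesssim1/k$.
\end{proof}

The next lemma controls the nonlinear terms of a Newton step. It is the reason for the conditions in \eqref{eq:weights}.

\begin{lem}\label{lem:moments}
Let $S\in\cW_0$ have flattenings of operator norm at most $r$, and put $v:=\eps^3MS$.
\begin{enumerate}
\item For a linear map $F$ on $\cW_0$, we have $\EE\|Fv\|^2\lesssim\|F\|^2$.
\item For a linear map $F$ on $\cW_0\otimes\cW_0$, we have $\EE\|F(v\otimes v)\|^2\lesssim\|F\|^2+r^3\|F\|_\op^2$.
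\item For linear maps $R_i:\cW_0\to\cW_i$ with $\|R_i\|_\op\leq1$, we have $\EE\|T(R_1v,R_2v,R_3v)\|^2\lesssim r^5$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\|S\|^2\leq r^3$, part (1) follows from Lemma~\ref{lem:slices}(3). In the other parts we must bound $F(v^{\otimes d})$ for $d=2,3$, where in (3) we take $F:=T(R_1\cdot,R_2\cdot,R_3\cdot)$. Write $v=(w+\overline w)/2$ with $w:=\eps^3(H_1\otimes H_2\otimes H_3)S$. It suffices to treat $F$ applied to a tensor product of $d$ \emph{copies}, each equal to $w$ or $\overline w$. This expression involves $3d$ matrices $H_i$ or $\overline{H_i}$. The row index of each is attached to $F$, and its column index to a copy of $S$.

The entries of $\gamma_l\gamma_l^*-\id$ are Wick products of two Gaussian variables, one for the row and one for the column. We use two standard facts \cite[Chapter~3]{Janson}. First, a product of Wick products is a sum over partial matchings between variables from different factors. Each matched pair is replaced by the expectation of its product, and the unmatched variables form a single Wick product. Second, a linear combination of Wick products of bounded degree has second moment $\lesssim$ the squared norm of its coefficient tensor.

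There are boundedly many partial matchings, so fix one. A matched pair identifies two labels $l$ and contracts two indices in $[s]$. Since each matrix has two variables, the matching groups the matrices into paths and cycles, each within one of the three directions. The squared norm of the coefficient tensor is the product of $\eps^{6d}$, a weight for each path and cycle, and the squared norm of the corresponding contraction of $F\otimes S^{\otimes d}$.

A path with $j$ matrices has weight $\sum_l|\omega_l|^{2j}\lesssim\eps^{-2j}r^{1-2j}$. Each of its $j-1$ contractions multiplies the squared norm by at most $r$. So we may omit these contractions and charge $(\eps^2r)^{-j}$ for the path. By \eqref{eq:weights}, a cycle has weight zero unless it consists of one $H_i$ and one $\overline{H_i}$. Such a cycle contracts the two row indices with each other, and the two column indices with each other. Its weight is $(\sum_l|\omega_l|^2)^2\lesssim(\eps^2r)^{-2}$. Altogether, the matching contributes
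\begin{equation}\label{eq:wick}
\lesssim r^{-3d}\,\|F^\pi\|^2\,\|S^\pi\|^2.
\end{equation}
Here $\pi$ is the set of cycles, and $F^\pi$ and $S^\pi$ are the contractions of $F$ and $S^{\otimes d}$ along them. There is at most one cycle in each direction, and it joins a copy of $w$ to a copy of $\overline w$.

To bound $\|S^\pi\|^2$, attach the copies of $S$ one at a time. Attaching a copy along one or two indices multiplies the squared norm by at most $r^2$. Attaching it along zero or three indices multiplies it by at most $r^3$.

Let $d=2$ and $a:=|\pi|$. Then $\|S^\pi\|^2$ is at most $r^6,r^5,r^5,r^6$ for $a=0,1,2,3$. We have $\|F^\pi\|^2\leq r^a\|F\|^2$. We also have $\|F^\pi\|^2\leq r^{6-a}\|F\|_\op^2$, because $F^\pi$ is the composition of $F$ with a map of squared norm $s^{6-a}$. Use the first bound for $a\leq1$ and the second for $a\geq2$. Then \eqref{eq:wick} gives (2).

Let $d=3$. Since cycles join $w$ to $\overline w$, some copy lies on all of them. Say it shares $a$ cycles with a second copy and $b\leq a$ cycles with the third. We claim the following upper bounds, up to constants:
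\[
\begin{array}{c|cccccc}
(a,b)&(0,0)&(1,0)&(1,1)&(2,0)&(2,1)&(3,0)\\\hline
\|F^\pi\|^2&r^5&r^6&r^7&r^5&r^6&r^4\\
\|S^\pi\|^2&r^9&r^8&r^7&r^8&r^7&r^9
\end{array}
\]
The last row was explained above. The first three bounds on $F^\pi$ follow from $\|F\|^2\leq s^3\|T\|^2\lesssim r^5$, at a cost of $r$ per contraction. For $a\geq2$ and $b=0$, say that copies $1$ and $2$ are joined. The contraction of $R_1\otimes R_2$ has squared norm at most $r^{6-a}$, as in the case $d=2$. To obtain $F^\pi$ from it, apply the flattening $V_1\otimes V_2\to V_3$ of $T$, tensor with $\id_s$, and apply $R_3^\top$. This gives $\|F^\pi\|^2\leq r^{7-a}$. One more contraction gives the case $(2,1)$. In every column the product is at most $r^{14}$, so \eqref{eq:wick} gives (3).
\end{proof}

\subsection{Newton's method with a loss of slices}

\begin{definition}
A triple $W$ is \emph{$\eps$-good} if
\[
\|W\|\leq\eps^{-1}r^{3/2},\qquad\|\Phi(W)\|\leq\eps^{100}r^{3/2},
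\]
and at most $\eps^{50}r^3$ eigenvalues of $J(W)J(W)^\top$ are smaller than $\eps^{40}$.
\end{definition}

The last condition says that $\|J(W)^\top\Lambda\|\geq\eps^{20}\|\Lambda\|$ on a subspace of $\cW_0$ of codimension at most $\eps^{50}r^3$.

Let $E_1,E_2,E_3\subseteq\RR^s$ be subspaces of the same dimension $s'$. Choose isometries $O_i:\RR^{s'}\to\RR^s$ with images $E_i$, and put $O:=O_1\otimes O_2\otimes O_3$. To \emph{trim} $W$ to these subspaces is to replace it by the triple $W':=(W_iO_i)_i$ of width $s'$. Directly from the definitions,
\begin{equation}\label{eq:trim}
\|W'\|\leq\|W\|,\qquad\Phi(W')=O^\top\Phi(W),\qquad\|J(W')^\top\Lambda\|=\|J(W)^\top O\Lambda\|.
\end{equation}
In particular, trimming preserves $\eps$-goodness.

\begin{lem}\label{lem:step}
There is an absolute constant $\eps_0>0$ with the following property. If $1/r\leq\eps\leq\eps_0$ and there is an $\eps$-good triple of width $s\geq r/2$, then there is an $\eps^{6/5}$-good triple whose width lies between $s-36\eps r$ and $s$.
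\end{lem}

\begin{proof}
Let $W$ be $\eps$-good. In direction $i$, first trim away the $\lceil\eps r\rceil$ leading singular directions of $W_i$ and those of the $i$-th flattening of $\Phi(W)$. This costs $2\lceil\eps r\rceil$ in width. Afterwards $\|W_i\|_\op\leq\eps^{-2}r$, and $S:=\eps^{-99}\Phi(W)$ has flattenings of operator norm at most $r$.

Write $J:=J(W)$. Let $P$ be the orthogonal projection onto the eigenspaces of $JJ^\top$ with eigenvalues below $\eps^{40}$, so that $\|P\|^2\leq\eps^{50}r^3$. There is a linear map $R$ with $JR=\id-P$ and $\|R\|_\op\leq\eps^{-20}$. Put
\[
\xi:=-RM\Phi(W).
\]
Then $M\Phi(W)=\eps^{96}v$ and $\xi_i=\eps^{76}R_iv$, with $v$ and $R_i$ as in Lemma~\ref{lem:moments}. We claim that for some outcome of $M$,
\begin{gather}
\|M\|_\op\lesssim\eps^{-3},\quad\|PMP\|^2\lesssim\eps^{97}r^3,\quad\|PM\Phi(W)\|\lesssim\eps^{121}r^{3/2},\quad\|\xi\|\lesssim\eps^{76}r^{3/2},\label{eq:est1}\\
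\|\Phi(W+\xi)-\Phi(W)-J\xi\|\lesssim\eps^{150}r^{3/2},\label{eq:est2}\\
\|J(W+\xi)-J\|\lesssim\eps^{75}r^{3/2}.\label{eq:est3}
\end{gather}
By Markov's inequality, it suffices to prove each bound in expectation.

The bounds \eqref{eq:est1} follow from Lemma~\ref{lem:slices} and Lemma~\ref{lem:moments}(1). The left side of \eqref{eq:est2} consists of three quadratic terms and one cubic term in $\xi$. For the quadratic terms, apply Lemma~\ref{lem:moments}(2) to maps such as $\Phi(R_1\cdot,R_2\cdot,W_3)$, which has operator norm at most $\eps^{-2}$ and rank at most $r^3$. For the cubic term, apply Lemma~\ref{lem:moments}(3).

For \eqref{eq:est3}, the block of $J(W+\xi)-J$ on $\cW_3$ has norm at most
\[
r^{-1/2}\,\big\|T(\xi_1,W_2,\cdot)+T(W_1,\xi_2,\cdot)+T(\xi_1,\xi_2,\cdot)\big\|.
\]
The map $T(R_1\cdot,W_2,\cdot)$ has squared norm at most $r\|W_2\|^2\leq\eps^{-2}r^4$, so Lemma~\ref{lem:moments}(1) handles the first term, and likewise the second. The map $T(R_1\cdot,R_2\cdot,\cdot)$ has operator norm at most $1$ and rank at most $2r^4$, so Lemma~\ref{lem:moments}(2) handles the third. The other two blocks are treated in the same way. This proves the claim.

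Fix such an outcome, and trim $W+\xi$ to the subspaces $E_i$ from Lemma~\ref{lem:slices}(1). Call the result $W'$. The total loss of width is $18\lceil\eps r\rceil\leq36\eps r$. We check that $W'$ is $\eps^{6/5}$-good if $\eps_0$ is small enough. The bound on $\|W'\|$ is clear. Next,
\[
\Phi(W)+J\xi=(\id-M)\Phi(W)+PM\Phi(W),
\]
and the first term on the right is orthogonal to $E_1\otimes E_2\otimes E_3$. So \eqref{eq:trim}, \eqref{eq:est1} and \eqref{eq:est2} give $\|\Phi(W')\|\leq\eps^{120}r^{3/2}$.

Finally, $PM^\top P$ has $\lesssim\eps^{97}r^3$ singular values above $\frac12$, and $J(W+\xi)-J$ has $\lesssim\eps^{102}r^3$ singular values above $\eps^{24}$. So on a subspace of $E_1\otimes E_2\otimes E_3$ of codimension at most $\eps^{60}r^3$, we have
\[
\|PM^\top P\Lambda\|\leq\tfrac12\|\Lambda\|,\qquad\|(J(W+\xi)-J)^\top\Lambda\|\leq\eps^{24}\|\Lambda\|.
\]
For $\Lambda$ in this subspace, the equation $M^\top\Lambda=\Lambda$ gives
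\[
\Lambda=PM^\top P\Lambda+(PM^\top+\id)(\id-P)\Lambda.
\]
Hence $\|\Lambda\|\lesssim\eps^{-3}\|(\id-P)\Lambda\|\leq\eps^{-23}\|J^\top\Lambda\|$. For small $\eps_0$ this implies $\|J(W+\xi)^\top\Lambda\|\geq\eps^{24}\|\Lambda\|$. By \eqref{eq:trim}, this is the last condition for $W'$.
\end{proof}

It remains to put the three steps together.

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
We may assume $\delta<1/2$. Put $\beta_0:=1+\delta$ and $r:=\lfloor\sqrt{N/\beta_0}\rfloor$, so that $\beta_0r^2\leq N\leq2r^2$ for large $N$. Let $\sigma$ be as in Proposition~\ref{prop:approx}. Choose $0<\eps_1\leq\min(\eps_0,\sigma,\frac1{10})$, depending only on $\delta$, so small that the sequence $\eps_{j+1}:=\eps_j^{6/5}$ satisfies $36\sum_j\eps_j\leq\delta/3$.

Apply Proposition~\ref{prop:scaling}, and then Proposition~\ref{prop:approx} with $\eta=\eps_1^{100}$. For large $N$ we obtain bases in which the assumptions of this section hold, and an $\eps_1$-good triple of width $r$. Now apply Lemma~\ref{lem:step} for as long as $\eps_j\geq1/r$. We end with an $\eps$-good triple $W$, for some $\eps<1/r$, whose width is at least
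\[
(1-\delta/3)r\geq(1-\delta)\sqrt N.
\]

Since $\eps^{50}r^3<1$, the derivative $J(W)$ has a right inverse $R$ with $\|R\|_\op\leq\eps^{-20}$. Moreover, $\|W\|\leq\eps^{-3}$ and $\|\Phi(W)\|\leq\eps^{98}$. Given $S\in\cW_0$ with $\|S\|\leq\eps^{98}$, consider the map
\[
\zeta\mapsto\zeta+S-\Phi(W+R\zeta)
\]
on the ball $\|\zeta\|\leq\eps^{90}$ in $\cW_0$. It sends $0$ to a point of norm at most $2\eps^{98}$. Its derivative is $(J(W)-J(W+R\zeta))R$. As $\|\Phi(X,Y,Z)\|\leq\|X\|\|Y\|\|Z\|$, this derivative has operator norm $\lesssim\eps^{-3}\eps^{70}\eps^{-20}$, which is below $\frac12$ for large $r$. So the map is a contraction of the ball, and its fixed point satisfies $\Phi(W+R\zeta)=S$.

Thus the image of $\Phi$ contains a neighborhood of $0$. By homogeneity, $\Phi$ is onto. Hence $T$ restricts to every tensor of this width, and therefore also to every tensor of smaller width.
\end{proof}

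\end{document}
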